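\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue,
  urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coeff}{Coeff}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}

\newcommand{\QH}{{QH}^*}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\vTev}{\mathrm{vTev}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\mm}{{\mathsf m}}
\newcommand{\mA}{{\mathsf A}}
\newcommand{\mE}{{\mathsf E}}
\newcommand{\mH}{{\mathsf H}}
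\newcommand{\mN}{{\mathsf N}}
\newcommand{\mP}{{\mathsf P}}

\begin{document}

\title{Tevelev degrees of complete intersections from a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buch and Pandharipande expressed virtual Tevelev degrees through the quantum
  Euler class and obtained a product formula for complete intersections of low
  degree. We give a short proof of the product formula in its full range. The
  only geometric calculation is the class of the locus of pairs of points joined
  by a line. The quantum Euler class is then read off from a single trace, with
  no need to multiply primitive classes. Neither the mirror theorem, nor
  monodromy, nor a presentation of the quantum cohomology ring is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Virtual Tevelev degrees}

Fix a nonsingular complex projective variety $X$ of dimension $r$, a class
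$d \in H_2(X,\Z)$, and integers $g,n \geq 0$. Recording the stabilized domain of
a stable map and the images of its markings gives a morphism
\[
  \tau : \Mb_{g,n}(X,d) \to \Mb_{g,n} \times X^n \,.
\]
Its virtual relative dimension is zero exactly when
\begin{equation}\label{eqn:dim}
  \int_d c_1(T_X) = r(n+g-1) \,.
\end{equation}

\begin{defn}[\cite{BP}]
  Under the constraint \eqref{eqn:dim}, the \textbf{virtual Tevelev degree} is
  the rational number determined by
  \[
    \tau_* [\Mb_{g,n}(X,d)]^\vir = \vTev^X_{g,d,n} \cdot [\Mb_{g,n} \times X^n] \,.
  \]
  If $2g-2+n \leq 0$, both moduli spaces are first stabilized by adding markings
  whose images are not recorded. If \eqref{eqn:dim} fails, then
  $\vTev^X_{g,d,n}=0$.
\end{defn}

\subsection{Quantum cohomology}

We write $\star$ for the product of the small quantum cohomology ring $\QH(X)$,
taken with rational coefficients, and extend $\int_X$ to $\QH(X)$ linearly in the
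variables $q^d$. Choose homogeneous bases $\{\gamma_j\}$ and $\{\gamma_j^\vee\}$
of $H^*(X)$ with $\int_X \gamma_j \cdot \gamma_k^\vee = \delta_{j,k}$. The
diagonal of $X \times X$ has class $\Delta = \sum_j \gamma_j^\vee \otimes
\gamma_j$, and the \textbf{quantum Euler class} \cite{Abr} is
\[
  \mE = \sum_j \gamma_j^\vee \star \gamma_j \,.
\]
It has degree $2r$ and reduces modulo $q$ to $\chi(X)\, \mP$, where $\mP$ is the
class of a point. The following formula \cite[Thm.~1.3]{BP} is a formal
consequence of the axioms of Gromov-Witten theory.

\begin{thm}[Buch, Pandharipande]\label{thm:qh}
  For all $g,n \geq 0$ and $d \in H_2(X,\Z)$,
  \[
    \vTev^X_{g,d,n} = \coeff(\mP^{\star n} \star \mE^{\star g}, q^d \mP) \,.
  \]
\end{thm}

\subsection{Virtual Tevelev degrees: complete intersections}

Let $X \subset \bP^{r+L}$ be a nonsingular complete intersection of dimension
$r \geq 3$ and degrees $\mm = (m_1,\dots,m_L)$. Curve classes are identified with
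their degrees in $\bP^{r+L}$. As in \cite{BP}, we abbreviate
\[
  |\mm| = \sum_{i} m_i \,, \qquad
  \mm^{a\mm+b} = \prod_{i} m_i^{a m_i + b} \,, \qquad
  (\mm-1)! = \prod_{i} (m_i-1)! \,.
\]
Our goal is a simple proof of the product formula \cite[Thm.~5.19]{BP}.

\begin{thm}[Buch, Pandharipande]\label{thm:main}
  Suppose $|\mm| > L+1$ and $r > 2|\mm|-2L-2$. For all $g,d,n \geq 0$ satisfying
  \eqref{eqn:dim} and $g+n \geq 2$,
  \[
    \vTev^X_{g,d,n} = ((\mm-1)!)^n\, (r+L+1-|\mm|)^g\, \mm^{(d-n)\mm-g+1} \,.
  \]
\end{thm}

The case $L=1$ is \cite[Thm.~1.5]{BP}: for a hypersurface of degree $e \geq 3$
and dimension $r \geq 2e-3$, the value is
$((e-1)!)^n\, (r+2-e)^g\, e^{(d-n)e-g+1}$.

The difficulty lies in $\mE$, which is a sum over all of $H^*(X)$. In \cite{BP}
the summands are computed one at a time, by methods that also apply in higher
degrees. The proof rests on Givental's relation for the hyperplane class $\mH$
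and on Graber's theorem that the restricted classes span a subring. Products of
primitive classes are treated with Deligne's monodromy theorem, and the products
$\mH^i \star \mH^{r-i}$ with a quantum Pieri formula. Cela \cite{Cel} extended
this approach to find $\mE$ for all Fano complete intersections of dimension at
least 3. In the range of Theorem~\ref{thm:main}, the summands can also be
obtained from Beauville's presentation of $\QH(X)$ \cite{Bea}, which is proved
with Schubert calculus on the Grassmannian of lines; compare \cite[\S 7]{Abr}.

Two related calculations for hypersurfaces avoid quantum cohomology, but concern
different invariants. Lian \cite{Lia} counts actual maps when $r > (e+1)(e-2)$
and $d$ is large. Marian and Sinha \cite{MS} evaluate virtual integrals on Quot
schemes, and find from Theorem~\ref{thm:main} that these differ from virtual
Tevelev degrees by the factor $(e^e/e!)^n$.

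We do not compute any of the summands of $\mE$. The proof has three steps.

\vspace{6pt}
\noindent $\bullet$ The pairs of points lying on a line in $X$ form a complete
intersection in $X \times X$. Its class gives the operator $\mH\star$ modulo
$q^2$ on all of $H^*(X)$, including the primitive part.

\vspace{6pt}
\noindent $\bullet$ The degree $2r$ part of $\QH(X)$, which contains $\mP$ and
$\mE$, has dimension two. One direction in it is annihilated by $\mH$ and drops
out of all products. Only one coordinate of $\mP$ and one of $\mE$ remain.

\vspace{6pt}
\noindent $\bullet$ The coordinate of $\mP$ is a matrix entry of $\mH\star$. The
coordinate of $\mE$ is given by the trace of a power of $\mH\star$.

\vspace{6pt}
\noindent The argument uses only the axioms of Gromov-Witten theory, the
Lefschetz and Bertini theorems, and basic intersection theory. It also gives the
formula for quadrics \cite[Thm.~1.4]{BP}, see Example~\ref{ex:quadric}. The other
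flag varieties studied in \cite{BP} are not considered here.

\subsection{Acknowledgments}

Several ingredients are borrowed, and all of them are proved again below.
Section~\ref{sec:red} is the argument of \cite[\S 2]{BP} in condensed form. The
equations in Lemma~\ref{lemma:lines} are used in \cite[Prop.~5.7]{BP} on a
product of two linear subspaces, and the resulting numbers already appear in
\cite[(2.1)]{Bea}. Imposing the equations on $X \times X$ instead is what
disposes of the primitive classes. The use of an odd class in
Proposition~\ref{prop:plane}(a) is Beauville's \cite[Prop.~1]{Bea}. The trace
identity \eqref{eqn:trace} is a standard property of Frobenius algebras.

\section{Reduction to quantum cohomology}\label{sec:red}

\subsection{Proof of Theorem \ref{thm:qh}}

For $2g-2+k>0$ and $\alpha \in H^*(X)^{\otimes k}$, let $F_g(\alpha)$ be the
component in $H^0(\Mb_{g,k}) = \Q$ of the Gromov-Witten class
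\[
  \sum_d q^d\, \pi_* \big( \ev^*(\alpha) \cap [\Mb_{g,k}(X,d)]^\vir \big) \,,
\]
where $\pi$ is the morphism to $\Mb_{g,k}$. Pullback along a morphism of
connected spaces is the identity on $H^0$. The unit axiom, the genus reduction
axiom, and the splitting axiom for a rational tail with two markings
\cite{KM,Beh} therefore read
\[
  F_g(1 \otimes \alpha) = F_g(\alpha) \,, \quad
  F_{g+1}(\alpha) = F_g(\alpha \otimes \Delta) \,, \quad
  F_g(\alpha \otimes a \otimes b) = F_g(\alpha \otimes (a \star b)) \,,
\]
whenever both sides are in the stable range. By the projection formula and the
first identity, $\vTev^X_{g,d,n}$ is the coefficient of $q^d$ in
$F_g(1^{\otimes 3} \otimes \mP^{\otimes n})$. The other two identities give
\begin{align*}
  F_g(1^{\otimes 3} \otimes \mP^{\otimes n})
  &= F_0(1^{\otimes 3} \otimes \mP^{\otimes n} \otimes \Delta^{\otimes g}) \\
  &= F_0\big(1 \otimes 1 \otimes (\mP^{\star n} \star \mE^{\star g})\big)
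  = \int_X \mP^{\star n} \star \mE^{\star g} \,,
\end{align*}
which proves the Theorem. \qed

\subsection{Traces}

The supertrace $\str$ of a parity-preserving operator is its trace on the even
part minus its trace on the odd part. Let $a \in \QH(X)$ be even. Since
$\int_X x \star y = \int_X x \cdot y$, we have
\begin{equation}\label{eqn:trace}
  \int_X a \star \mE
  = \sum_j (-1)^{\deg \gamma_j} \int_X (a \star \gamma_j) \cdot \gamma_j^\vee
  = \str(a\, \star) \,.
\end{equation}

\section{Complete intersections}

\subsection{Classical cohomology}

Let $X = V(f_1,\dots,f_L) \subset \bP^{r+L}$ be nonsingular of dimension
$r \geq 3$, with $\deg f_i = m_i$. By deformation invariance, we may take the
$f_i$ to be general. Set
\[
  s = |\mm| - L \,, \qquad \rho = r+1-s \,.
\]
Then $c_1(T_X) = \rho\, \mH$, $\deg(q) = 2\rho$, and $\int_X \mH^r = \mm^1$. The
hypotheses on $X$ in Theorem~\ref{thm:main} say that $2 \leq s \leq \rho$. In
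order to include quadrics, we assume until Section~\ref{sec:higher} only that
\[
  1 \leq s \leq \rho \,.
\]
In particular, $r < 2\rho$ and $\rho \geq 2$. By the Lefschetz theorem, the
powers of $\mH$ span the cohomology outside $H^r(X)$. The following classical
fact will be needed only when $s = \rho$.

\begin{lemma}\label{lemma:odd}
  If $r$ is odd and $s \geq 2$, then $H^r(X) \neq 0$.
\end{lemma}
\begin{proof}
  The number $\chi(X)/\mm^1$ is the coefficient of $t^r$ in
  $(1+t)^{r+L+1} / \prod_i (1+m_i t)$. Writing the coefficient as a residue and
  substituting $t = -z/(1+z)$, we find that $(-1)^r \chi(X)/\mm^1$ is the
  coefficient of $z^r$ in
  \[
    \frac{1}{(1+z)^2 \prod_i (1-(m_i-1)z)}
    = \exp \sum_{k \geq 1} \Big( 2(-1)^k + \sum_i (m_i-1)^k \Big) \frac{z^k}{k} \,.
  \]
  Each expression in large parentheses is at least $s-2 \geq 0$. Hence
  $\chi(X) \leq 0$, so $X$ has odd cohomology.
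\end{proof}

\subsection{Lines}

Define integers $\psi_0,\dots,\psi_s$ by
\[
  \Psi(H_1,H_2) = \prod_{i=1}^L \prod_{j=1}^{m_i-1} \big(j H_1 + (m_i-j) H_2\big)
  = \sum_{j=0}^s \psi_j\, H_1^{s-j} H_2^j \,.
\]
We will use only the two values
\begin{equation}\label{eqn:values}
  \psi_s = \Psi(0,1) = (\mm-1)! \,, \qquad
  \sum_j \psi_j = \Psi(1,1) = \mm^{\mm-1} \,.
\end{equation}

\begin{lemma}\label{lemma:lines}
  For every $\gamma \in H^*(X)$, we have
  $\mH \star \gamma \equiv \mH \cdot \gamma + q\, T(\gamma)$ modulo $q^2$, where
  \[
    T(\gamma) = \sum_{j=0}^s \psi_j
    \Big( \int_X \gamma \cdot \mH^{s-j} \Big)\, \mH^j \,.
  \]
\end{lemma}
\begin{proof}
  Let $H_1, H_2$ denote the two hyperplane classes of $X \times X$. By the
  divisor equation, it suffices to prove
  \[
    \ev_* [\Mb_{0,2}(X,1)]^\vir = \Psi(H_1,H_2) \ \in H^{2s}(X \times X) \,.
  \]

  The scheme $F$ of lines in $X$ is cut out of $\Gr(2,r+L+1)$ by a general
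  section of the globally generated bundle $\bigoplus_i \Sym^{m_i} S^\vee$, where
  $S$ is the tautological subbundle. So $F$ is nonsingular of pure dimension
  $2r-s-2$. If $U \to F$ is the universal line, then
  $\Mb_{0,2}(X,1) = U \times_F U$. This space is nonsingular of the expected
  dimension $2r-s$, so its virtual class is its fundamental class.

  Expand
  \[
    f_i(ux+vy) = \sum_{j=0}^{m_i} f_{ij}(x,y)\, u^j v^{m_i-j} \,,
  \]
  so that $f_{ij}$ is a section of $\cO(j,m_i-j)$. The coefficients with $j=0$
  and $j=m_i$ vanish on $X \times X$. Let $Z \subset X \times X$ be the zero
  scheme of the remaining $s$ coefficients. For $x \neq y$, the $f_{ij}$ are the
  equations of $F$ evaluated on the line through $x$ and $y$. Thus
  $\ev : U \times_F U \to Z$ is an isomorphism of schemes away from the
  diagonals.

  The diagonal of $U \times_F U$ is nowhere dense. So is the diagonal of $Z$,
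  because every component of $Z$ has dimension at least $2r-s = r+\rho-1 > r$.
  Hence $Z$ has pure codimension $s$ and $\ev_*[U \times_F U] = [Z]$. As a zero
  scheme of the expected codimension, $Z$ has class
  $\prod_i \prod_{0<j<m_i} c_1(\cO(j,m_i-j)) = \Psi(H_1,H_2)$.
\end{proof}

Writing $\mH$ also for cup product with $\mH$, we obtain the congruence of
operators
\begin{equation}\label{eqn:power}
  (\mH \star)^k \equiv \mH^k + q \sum_{i=0}^{k-1} \mH^{k-1-i} \circ T \circ \mH^i
  \mod q^2 \,.
\end{equation}

\subsection{Quantum Euler class}

Since $r < 2\rho$, the degree $2r$ part of $\QH(X)$ is
$\Q\, \mP \oplus q\, H^{2s-2}(X)$. Here $2s-2 < r$, so $H^{2s-2}(X)$ is spanned by
$\mH^{s-1}$, which equals $\mH^{\star(s-1)}$ because $s-1 < \rho$. The degree
$2r$ part therefore has the basis
\[
  \mA = q\, \mH^{\star(s-1)} \,, \qquad \mN = \mP - (\mm-1)!\, \mA \,.
\]

\begin{prop}\label{prop:plane}
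  The following identities hold in $\QH(X)$.\smallskip

  \noindent{\rm(a)} \ $\mH \star \mN = 0$,\smallskip

  \noindent{\rm(b)} \ $\mH^{\star r} = \mm^1\, \mN + \mm^{\mm}\, \mA$,\smallskip

  \noindent{\rm(c)} \ $\mE = \chi(X)\, \mN + \rho\, \mm^{\mm-1}\, \mA$.
\end{prop}
\begin{proof}
  (a) We have $T(\mP) = \psi_s \mH^s = (\mm-1)!\, \mH^s$, so $\mH \star \mN$ is
  divisible by $q^2$. Its degree is $2s+2\rho$, so it vanishes if $s<\rho$. If
  $s=\rho$, then $\mH \star \mN = c\, q^2$ with $c \in \Q$, and $r = 2\rho-1$ is
  odd. Lemma~\ref{lemma:odd} provides a non-zero $\alpha \in H^r(X)$. The odd
  part of $\QH(X)$ is $H^r(X)[q]$, which is zero in degree $r+2$. Hence
  $\mH \star \alpha = 0$, and
  $c\, q^2 \alpha = \mN \star \mH \star \alpha = 0$ forces $c=0$.\smallskip

  (b) Reduction modulo $q$ shows that $\mH^{\star r} = \mm^1\, \mN + b\, \mA$ for
  some $b \in \Q$. By (a), $\mH^{\star(r+1)} \equiv b\, q\, \mH^s$ modulo $q^2$.
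  Applying \eqref{eqn:power} with $k=r+1$ to the class $1$, we get
  \[
    b\, \mH^s = \sum_{i=0}^r \mH^{r-i} \cdot T(\mH^i)
    = \mm^1 \sum_{j=0}^s \psi_j\, \mH^s \,,
  \]
  since the $j$-th term of $T$ contributes only for $i = r-s+j$. So
  $b = \mm^\mm$ by \eqref{eqn:values}.\smallskip

  (c) Similarly, $\mE = \chi(X)\, \mN + b'\, \mA$ for some $b' \in \Q$. By (a),
  $\mH^{\star \rho} \star \mE = b' q\, \mH^{\star r}$. Now use \eqref{eqn:trace}
  and \eqref{eqn:power} with $k=\rho$. The operator $\mH^\rho$ is nilpotent, and
  the $\rho$ terms of the sum in \eqref{eqn:power} have equal supertraces by
  cyclicity. Therefore
  \[
    b'\, \mm^1 q = \int_X \mH^{\star\rho} \star \mE
    = \str\big( (\mH\star)^\rho \big)
    \equiv \rho\, q\, \str(T \circ \mH^{\rho-1}) \mod q^2 \,.
  \]
  The operator $T \circ \mH^{\rho-1}$ is the sum of the rank one operators
  $\gamma \mapsto \psi_j \big(\int_X \gamma \cdot \mH^{r-j}\big) \mH^j$, which
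  have supertraces $\mm^1 \psi_j$. So $b' = \rho\, \mm^{\mm-1}$ by
  \eqref{eqn:values}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assume $s \geq 2$ and $k = n+g \geq 2$. Then $\mA$ is a multiple of $\mH$ in
$\QH(X)$, and so is $\mN$ by Proposition~\ref{prop:plane}(b). Part (a) gives
\[
  \mN \star \mA = \mN \star \mN = 0 \,.
\]
Expanding $\mP = \mN + (\mm-1)!\, \mA$ and using part (c), we conclude that
\[
  \mP^{\star n} \star \mE^{\star g}
  = ((\mm-1)!)^n\, (\rho\, \mm^{\mm-1})^g\, \mA^{\star k} \,.
\]

The constraint \eqref{eqn:dim} is $\rho d = r(k-1)$. It implies $d \geq k$, since
$r > \rho$, and it can be rewritten as $k(s-1) = r + (d-k)\rho$. Multiplying (b)
by $\mH^{\star\rho}$ gives
$\mH^{\star(r+\rho)} = \mm^\mm q\, \mH^{\star r}$, so
\[
  \mA^{\star k} = q^k\, \mH^{\star(r+(d-k)\rho)}
  = \mm^{(d-k)\mm}\, q^d\, \mH^{\star r} \,.
\]
The coefficient of $\mP$ in $\mH^{\star r}$ is $\mm^1$. By Theorem~\ref{thm:qh},
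\[
  \vTev^X_{g,d,n}
  = ((\mm-1)!)^n\, (\rho\, \mm^{\mm-1})^g\, \mm^{(d-n-g)\mm+1}
  = ((\mm-1)!)^n\, \rho^g\, \mm^{(d-n)\mm-g+1} \,.
\]
Since $\rho = r+L+1-|\mm|$, the proof is complete. \qed

\begin{example}
  For a cubic threefold, $s=\rho=2$ and $\Psi = (H_1+2H_2)(2H_1+H_2)$. We find
  \[
    \mP = \mN + 2\mA \,, \qquad \mH^{\star 3} = 3\mN + 27\mA \,, \qquad
    \mE = -6\mN + 18\mA \,.
  \]
  Thus $\mP^{\star 3} = 8\, q^3\, \mH^{\star 3}$ and $\vTev^X_{0,3,3} = 24$. This
  agrees with the number of twisted cubics through three general points found in
  \cite[\S 3]{Bea}.
\end{example}

\begin{example}\label{ex:quadric}
  For a quadric $Q^r$ with $r \geq 3$, we have $s=1$, $\mA = q$, and
  $\mN = \mP - q$. Write $\chi(Q^r) = r+\delta$, so $\delta$ is $1$ for odd $r$
  and $2$ for even $r$. Proposition~\ref{prop:plane} gives
  \[
    \mH^{\star r} = 2(\mP+q) \,, \qquad \mE = (r+\delta)(\mP-q) + 2rq \,,
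  \]
  and $\mN \star \mH^{\star r} = 0$ becomes $\mP^{\star 2} = q^2$. After setting
  $q=1$, the coefficient of $\mP$ in a polynomial $\varphi(\mP)$ is therefore
  $(\varphi(1)-\varphi(-1))/2$. For $d = n+g-1$, we recover
  \[
    \vTev^{Q^r}_{g,d,n} = \frac{(2r)^g - (-1)^n (-2\delta)^g}{2}
    = \frac{(2r)^g + (-1)^d (2\delta)^g}{2} \,.
  \]
\end{example}

\subsection{Higher degrees}\label{sec:higher}

We close with an application of \eqref{eqn:trace} that is not needed for
Theorem~\ref{thm:main}. Drop the assumption $s \leq \rho$, and suppose only that
$r \geq 3$, $s \geq 1$, and $\rho \geq 2$. In this generality we do appeal to
Givental's relation \cite{Giv}, \cite[\S 3]{Pan},
\begin{equation}\label{eqn:giv}
  \mH^{\star(r+1)} = \mm^\mm\, q\, \mH^{\star s} \ \in \QH(X) \,.
\end{equation}
The next identity is the first form of \cite[Conj.~5.14]{BP}. Cela \cite{Cel}
proved it by expanding each $\mH^i$ in quantum powers of $\mH$, with coefficients
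given by sums of products of two-point invariants. Traces give a shorter
argument.

\begin{prop}[Cela]
  We have $\mH \star \mE = \rho\, \mm^{\mm-1}\, q\, \mH^{\star s}$.
\end{prop}
\begin{proof}
  Let $R \subset \QH(X)$ be the $\Q[q]$-span of
  $1, \mH, \dots, \mH^{\star r}$. Reduction modulo $q$ shows that
  $\QH(X) = R \oplus H^r(X)_\prim[q]$ as graded modules, and that the Poincar\'e
  pairing is non-degenerate on $R$. By \eqref{eqn:giv}, $\mH\star$ preserves $R$
  and has characteristic polynomial $t^s(t^\rho - \mm^\mm q)$ there. The second
  summand is zero in degree $r+2$, so $\mH\star$ maps all of $\QH(X)$ into $R$.
  For $k \geq 1$, the supertrace of $(\mH\star)^k$ is thus its trace on $R$, and
  \eqref{eqn:trace} gives
  \[
    \int_X \mH^{\star k} \star \mE =
    \begin{cases}
      \rho\, (\mm^\mm q)^{k/\rho} & \text{if $\rho$ divides $k$,} \\
      0 & \text{otherwise.}
    \end{cases}
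  \]
  By \eqref{eqn:giv} and the grading, the right side equals
  $\rho\, \mm^{-1} \int_X \mH^{\star(r+k)}$. So
  $\mH \star \mE - \rho\, \mm^{-1}\, \mH^{\star(r+1)}$ lies in $R$ and is
  orthogonal to $R$. It must vanish, and \eqref{eqn:giv} yields the claim.
\end{proof}

\end{document}
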